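\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dW}{\mathrm d_{\mathrm W}}
\newcommand{\dK}{\mathrm d_{\mathrm K}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Second-order Poincar\'e inequalities by convexity]
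{Multiscale second-order Poincar\'e inequalities\\by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a random field on $\R^d$ built from independent variables, each of
which influences $A$ only within a random distance. Duerinckx and Gloria bounded
the distance to normality of a nonlinear function $Z(A)$ by weighted sums, over
all scales, of its first and second differences. Their proof rests on theorems of
Chatterjee and of Lachi\`eze-Rey and Peccati. We give a short, self-contained
proof, in which the tangent inequality for convex functions handles the
Wasserstein and Kolmogorov distances at once. The resulting statement is
stronger: the third- and sixth-moment terms disappear, and ordinary action radii
replace uniform ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=A(X)$ be a random field on $\R^d$ obtained from a countable family $X$ of
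independent variables. In models such as Poisson inclusions, Voronoi
tessellations and random parking, resampling one variable changes $A$ only in a
bounded region. The random size of that region is called an action radius. The
main theorem of Duerinckx and Gloria~\cite[Theorem~2.4]{DG} turns this property
into a \emph{multiscale second-order Poincar\'e inequality}. It bounds the
Wasserstein and Kolmogorov distances between $Z(A)$ and a Gaussian in terms of
the response of $Z$ to one or two local changes of $A$, each scale being weighted
through the law of the radius. The purpose of this note is to prove that theorem
from first principles.

\medskip

The proof in~\cite{DG} first reduces to finitely many variables. It then quotes
one normal approximation theorem for each distance, namely
\cite[Theorem~2.2]{Ch} and \cite[Theorem~4.2]{LRP}. Both rely on an average over
all subsets of the variables and on a Taylor expansion of the solution of Stein's
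equation, whose remainder produces third and sixth moments. The resulting terms
are finally localized one by one, using a radius that is uniform over all
resampled subsets.

Our proof, given in Section~\ref{sec:main}, needs none of these devices. It
consists of three steps.
\begin{itemize}
\item \emph{Convexity.} A covariance can be written as a sum of increments with
nonnegative weights, and also as one with nonpositive weights. For convex $f$,
the tangent inequality therefore bounds $\E[Zf(Z)]$ from both sides, with no
remainder. Since Stein's solution for a half-line is a difference of two convex
functions, we obtain a pointwise estimate on the distribution function of $Z$.
Its supremum controls the Kolmogorov distance, and its integral controls the
Wasserstein distance.
\smallskip
\item \emph{Resampling.} What remains is a variance, which is bounded by the
Efron--Stein inequality. This gives terms of a single kind, each a product of
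four differences.
\smallskip
\item \emph{Localization.} Such a product involves at most eight radii per site.
The maximum of eight identically distributed integers takes any given value with
at most eight times the original probability. One application of H\"older's
inequality then gives all the terms of the theorem.
\end{itemize}
Section~\ref{sec:appl} reads off the statement of~\cite{DG}, including its
improved form for local radii.

\medskip

Several ingredients come from earlier work. The scheme that combines a resampling
covariance formula, Stein's equation and a variance bound is
Chatterjee's~\cite{Ch}. Telescoping in a fixed order is classical in proofs of
the Efron--Stein inequality~\cite{ES,St}. It underlies the Clark--Ocone
covariance formula of~\cite{DH}, which is used for normal approximation
in~\cite{Do}. The term ``recombination'' is borrowed from~\cite{LRP}. Splitting
according to the values of the radii before applying H\"older's inequality is the
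idea of~\cite{DG}.

The closest precedent for the first step is the monotonicity argument of Shao and
Zhang~\cite{SZ19}, especially in the form given by Zhang~\cite[Section~4]{Zh},
where a Taylor remainder is estimated according to the sign of an antisymmetric
weight. That argument is known to simplify Kolmogorov bounds for independent
variables~\cite{SZ25,ERTZ} and for Poisson processes~\cite{LRPY,TY}, and the
Kolmogorov half of our first step is a reformulation of it. Inserting it
into~\cite{DG} would still leave a separate Wasserstein argument to carry out,
followed by the term-by-term localization; compare~\cite[Theorem~2.1]{TY}, where
the two distances have different bounds. What we add is the remainder-free form
of the argument, the observation that the Wasserstein bound follows from it by
integration, and the localization by a finite maximum.

\bigskip

{\bf Notation.}
\begin{itemize}
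\item $Q_r(x):=x+[-\frac r2,\frac r2)^d$ and $Q(x):=Q_1(x)$, while $B_r$ is the
ball of radius $r$ around $0$;
\item $a\vee b$ and $a\wedge b$ are the maximum and minimum, $\|\cdot\|_p$ is the
norm of $\mathrm L^p(\p)$, and $0\cdot\infty:=0$;
\item $f'$ always denotes the left derivative, and $\Lc f(w):=f'(w)-wf(w)$;
\item $\Nc$ is a standard Gaussian variable, with density $\varphi$ and
distribution function $\Phi$;
\item the Kolmogorov and $1$-Wasserstein distances to $\Nc$ are given by
\[\dK(W,\Nc)=\sup_{s\in\R}\big|\p[W\le s]-\Phi(s)\big|,\qquad
\dW(W,\Nc)=\int_\R\big|\p[W\le s]-\Phi(s)\big|\,ds.\]
\end{itemize}

\section{Multiscale second-order Poincar\'e inequalities}\label{sec:main}

Let $X=(X_i)_{i\in I}$ be independent random elements of arbitrary measurable
spaces, indexed by the sites $i=(x,t)$ of $I:=\Z^d\times\Z^l$. We enumerate $I$
once and for all, and also regard sites as positive integers. After two
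elementary lemmas, we state and prove the main result.

\subsection{First-order identities}

Let $X'$ and $X''$ be copies of $X$, the three families being independent. For
$B\subset I$, let $X^B$ be obtained from $X$ by substituting $X'_i$ for $X_i$ at
every $i\in B$, and write $X^i:=X^{\{i\}}$. For $F=F(X)$, set
\[\Delta_jF:=F(X)-F(X^j),\qquad
\Delta_{ij}F:=F(X)-F(X^i)-F(X^j)+F(X^{\{i,j\}}).\]
In particular, $\Delta_{ii}F=\Delta_iF$.

A \emph{recombination} is a pair of families $\omega=(Y,Y')$ in which, for each
$i$, $Y_i$ and $Y_i'$ are two different entries of the list $X_i,X_i',X_i''$,
chosen deterministically. Every recombination has the law of $(X,X')$. If $U$ is
a function of $(X,X')$, its value $U(\omega)$ at a recombination thus has the law
of $U$. We denote by $\tau_i$ the swap of $Y_i$ and $Y_i'$, which maps
recombinations to recombinations. Finally, set
\[D_jF:=F(H_j)-F(H_{j-1}),\qquad H_j:=(X_1,\dots,X_j,X'_{j+1},X'_{j+2},\dots).\]
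Then $D_jF=(\Delta_jF)(\eta_j)$, where $\eta_j$ is the recombination obtained
from $(X,X')$ by swapping at all sites larger than $j$.

\begin{lem}\label{lem:cov}
Let $\theta(u)$ be any of the functions $\theta_+(u):=u\vee0$,
$\theta_-(u):=u\wedge0$, or $u/2$. For all square-integrable $F=F(X)$ and
$G=G(X)$,
\begin{equation}\label{eq:cov}
\Cov[F;G]=\lim_{n\uparrow\infty}\sum_{j\le n}\E\big[\theta(D_jF)\,\Delta_jG\big].
\end{equation}
In particular, we have the Efron--Stein inequality
\begin{equation}\label{eq:ES}
\Var[F]\le\frac12\sum_j\E\big[(\Delta_jF)^2\big].
\end{equation}
\end{lem}

\begin{proof}
The swap $\tau_j$ changes the sign of $D_jF$ and exchanges $G(X)$ with $G(X^j)$.
Since $\theta(u)-\theta(-u)=u$, we get
\[\E\big[\theta(D_jF)\Delta_jG\big]
=\E\big[\big(\theta(D_jF)-\theta(-D_jF)\big)G\big]=\E[G\,D_jF].\]
The sum over $j\le n$ telescopes to
\[\E[G\,F(H_n)]-\E[G\,F(X')]=\E\big[G\,\E[F\,|\,X_1,\dots,X_n]\big]-\E[G]\,\E[F],\]
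and~\eqref{eq:cov} follows by martingale convergence in $\mathrm L^2$.
For~\eqref{eq:ES}, take $G=F$ and $\theta(u)=u/2$, and use the Cauchy--Schwarz
inequality with $\|D_jF\|_2=\|\Delta_jF\|_2$.
\end{proof}

\subsection{Stein's equation}

The next lemma repackages classical properties of Stein's solution for a
half-line (see~\cite[Chapter~2]{CGS}). We include the computation.

\begin{lem}\label{lem:stein}
There are convex Lipschitz functions $g_s,h_s:\R\to\R$, $s\in\R$, such that for
all $s,w\in\R$,
\begin{equation}\label{eq:stein}
\one_{w\le s}-\Phi(s)=\Lc g_s(w)-\Lc h_s(w),
\end{equation}
and such that $K_s(w):=|g_s'(w)-g_s'(0)|+|h_s'(w)-h_s'(0)|$ satisfies
\begin{equation}\label{eq:K}
K_s(w)\le2,\qquad\int_\R K_s(w)\,ds=2|w|.
\end{equation}
\end{lem}

\begin{proof}
The positive continuous function
\[f_s(w):=\frac1{\varphi(w)}\int_{-\infty}^w\big(\one_{u\le s}-\Phi(s)\big)\varphi(u)\,du
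=\frac{\Phi(w\wedge s)\,\Phi(-(w\vee s))}{\varphi(w)}\]
solves $\Lc f_s(w)=\one_{w\le s}-\Phi(s)$ at every $w$. As
$\int_\R(\one_{u\le s}-\Phi(s))\,ds=\E[\Nc-u]=-u$ and $-u\varphi(u)=\varphi'(u)$,
Fubini's theorem gives $\int_\R f_s(w)\,ds=1$.

Let $m(w):=\Phi(w)/\varphi(w)=\int_0^\infty e^{wu-u^2/2}\,du$. The integral shows
that $m'(w)=1+wm(w)$ is positive and increasing. Since
\[wf_s(w)=\begin{cases}\Phi(-s)\,\big(m'(w)-1\big),&w\le s,\\
\Phi(s)\,\big(1-m'(-w)\big),&w\ge s,\end{cases}\]
the function $w\mapsto wf_s(w)$ is increasing, with values in $[-1,1]$.

Now set $h_s(w):=(w-s)\vee0$ and $g_s:=f_s+h_s$, so that~\eqref{eq:stein} holds.
The derivatives $h_s'(w)=\one_{w>s}$ and $g_s'(w)=wf_s(w)+1-\Phi(s)$ are bounded
and nondecreasing. Moreover $K_s(w)=|w|f_s(w)+|\one_{w>s}-\one_{0>s}|$, which
yields~\eqref{eq:K}.
\end{proof}

\subsection{Random localization}

Let $A=A(X)$ be a random field on $\R^d$. We view any $Z=Z(A)$ as a function
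of~$X$. The following notions are those of~\cite{DG,DG2}. As there, the events
$\{X_i=X'_i\}$ and the indicators in~\eqref{eq:chi} below are understood to be
measurable.

\begin{defin}
An \emph{action radius} at the site $i=(x,t)$ is a random variable
$\rho_i=\rho_i(X,X')$ with values in $[0,\infty)$ such that, almost surely,
$A(X^i)$ and $A(X)$ agree outside $Q(x)+B_{\rho_i}$. We call it \emph{local} if
it is a function of $(X_i,X'_i)$ alone.
\end{defin}

For $i=(x,t)$ and an integer $\ell\ge1$, let
\begin{equation}\label{eq:chi}
\chi_{\ell,i}:=\one\big\{A(X^i)=A(X)\text{ outside }Q_{2\ell+1}(x)\big\}.
\end{equation}
The discrete derivatives, written $\partial^{\mathrm{dis}}$ in~\cite{DG}, retain
a difference only when all the corresponding changes of $A$ take place in the
prescribed cubes:
\begin{align*}
\partial_{\ell,i}Z&:=\chi_{\ell,i}\,\Delta_iZ,\\
\partial_{\ell,i}\partial_{\ell',j}Z&:=\chi_{\ell,i}\,(\chi_{\ell,i}\circ\tau_j)\,
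\chi_{\ell',j}\,(\chi_{\ell',j}\circ\tau_i)\,\Delta_{ij}Z\qquad(i\ne j).
\end{align*}
On the diagonal,
$\partial_{\ell,i}\partial_{\ell',i}Z:=\partial_{\ell\wedge\ell',i}Z$.

\begin{theor}\label{th:main}
Assume that $A$ has an action radius $\rho_i$ at each site $i$, and define
\[\pi(i,\ell):=\p\big[\ell-1\le\rho_i<\ell,\ X_i\ne X_i'\big],\qquad\ell\ge1.\]
Let $Z=Z(A)$ satisfy $0<\sigma^2:=\Var[Z]<\infty$. With $q:=\frac4{1-\lambda}$,
set
\begin{align*}
S_1&:=\inf_{0<\lambda<1}\sum_i\sum_{\ell\ge1}\pi(i,\ell)^\lambda\,
\|\partial_{\ell,i}Z\|_q^4,\\
S_2&:=\inf_{0<\lambda<1}\sum_{i\ne j}\sum_{\ell,\ell'\ge1}
\big(\pi(i,\ell)\pi(j,\ell')\big)^{\frac\lambda2}\,
\|\partial_{\ell,i}\partial_{\ell',j}Z\|_q^2\,\|\partial_{\ell',j}Z\|_q^2,\\
S_3&:=\inf_{0<\lambda<1}\sum_{\substack{i,j,k\\\mathrm{distinct}}}
\sum_{\ell,\ell',\ell''\ge1}
\big(\pi(i,\ell)\pi(j,\ell')\pi(k,\ell'')\big)^{\frac\lambda3}\\*
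&\hspace{2.5cm}\times
\|\partial_{\ell,i}\partial_{\ell',j}Z\|_q\,\|\partial_{\ell',j}Z\|_q\,
\|\partial_{\ell,i}\partial_{\ell'',k}Z\|_q\,\|\partial_{\ell'',k}Z\|_q.
\end{align*}
Then $W:=\sigma^{-1}(Z-\E[Z])$ satisfies
\begin{equation}\label{eq:main}
\dW(W,\Nc)\vee\dK(W,\Nc)\,\le\,128\,\sigma^{-2}\,(S_1+S_2+S_3)^{\frac12}.
\end{equation}
If all the radii are local, this remains true with the exponents $\frac\lambda2$
and $\frac\lambda3$ replaced by $\lambda$.
\end{theor}

\begin{rem}
The theorem uses the same radii as the first-order inequalities of~\cite{DG2}.
Those constructed in~\cite[Section~3]{DG2} for Poisson inclusions, random parking
and Poisson tessellations can thus be inserted as they are. For the last two
models, the additional estimates on uniform radii made in~\cite[Section~2.2]{DG}
are no longer required.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After centering and scaling we may assume $\E[Z]=0$ and $\sigma=1$. For $n\ge1$,
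define
\[T_n^\pm:=\sum_{j\le n}\theta_\pm(D_jZ)\,\Delta_jZ,\qquad
\bar T_n^\pm:=T_n^\pm-\E[T_n^\pm\,|\,X'],\qquad
R_n:=|\bar T_n^+|\vee|\bar T_n^-|.\]
Define also
\begin{gather}
\Gamma_{ijk}:=\sup\,\E\big[\,\big|(\Delta_{ij}Z)(\omega_1)\,(\Delta_jZ)(\omega_2)\,
(\Delta_{ik}Z)(\omega_3)\,(\Delta_kZ)(\omega_4)\big|\,\big],\label{eq:Gamma}\\
\Gamma:=\sum_i\Big(\Gamma_{iii}+\sum_{j,k\ne i}\Gamma_{ijk}\Big),\notag
\end{gather}
where the supremum is over all recombinations $\omega_1,\dots,\omega_4$. The
three steps below show in turn that
\begin{equation}\label{eq:plan}
\dW(Z,\Nc)\vee\dK(Z,\Nc)\le2\sup_n\|R_n\|_2,\qquad
\|R_n\|_2^2\le8\,\Gamma,\qquad\Gamma\le8^3(S_1+S_2+S_3).
\end{equation}
Together these give~\eqref{eq:main}.

\step1 Convexity.\\
Let $f$ be convex and Lipschitz. Its graph lies above its tangents, so that
\[\Delta_j\big(f(Z)\big)\le f'(Z)\,\Delta_jZ.\]
Multiply this by $\theta_+(D_jZ)\ge0$, sum over $j\le n$, and take expectations.
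Since $Z$ is independent of $X'$ and $\bar T_n^+$ is centered, we find
\begin{align*}
\sum_{j\le n}\E\big[\theta_+(D_jZ)\,\Delta_j(f(Z))\big]&\le\E\big[f'(Z)\,T_n^+\big]\\*
&=\E[f'(Z)]\,\E[T_n^+]+\E\big[(f'(Z)-f'(0))\,\bar T_n^+\big].
\end{align*}
Multiplying by $\theta_-(D_jZ)\le0$ instead gives the reverse inequality, with
$\theta_-,T_n^-,\bar T_n^-$ in place of $\theta_+,T_n^+,\bar T_n^+$. For either
sign, \eqref{eq:cov} shows that the left-hand side tends to $\E[Zf(Z)]$ and that
$\E[T_n^\pm]\to1$. Therefore
\[\big|\E[\Lc f(Z)]\big|\le\liminf_{n\uparrow\infty}\E\big[|f'(Z)-f'(0)|\,R_n\big].\]
Apply this to the functions $g_s$ and $h_s$ of Lemma~\ref{lem:stein} and add the
results. For every $s\in\R$, we obtain
\[\big|\p[Z\le s]-\Phi(s)\big|\le\liminf_{n\uparrow\infty}\E\big[K_s(Z)\,R_n\big].\]
We now take the supremum over $s$, or integrate in $s$ using Fatou's lemma.
By~\eqref{eq:K},
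\[\dK(Z,\Nc)\le2\sup_n\E[R_n],\qquad\dW(Z,\Nc)\le2\sup_n\E\big[|Z|R_n\big].\]
As $\|Z\|_2=1$, the first inequality in~\eqref{eq:plan} follows from the
Cauchy--Schwarz inequality.

\step2 Resampling.\\
We may assume $\Gamma<\infty$. Then $\|\Delta_jZ\|_4^4\le\Gamma_{jjj}<\infty$, so
$T_n^\pm$ is square-integrable. For a function $U$ of $(X,X')$, let $U^{(i)}$ be
its value after $X_i$ is replaced by $X_i''$, and let $\delta_iU:=U-U^{(i)}$.
Since $\theta_\pm$ is $1$-Lipschitz and vanishes at $0$,
\[|\delta_iT_n^\pm|\le\sum_jV_{ij},\qquad
V_{ij}:=|\delta_iD_jZ|\,|\Delta_jZ|+|\delta_i\Delta_jZ|\,|(D_jZ)^{(i)}|.\]

We claim that each of the two terms of $V_{ij}$ is either zero or of the form
$|(\Delta_{ij}Z)(\omega_1)\,(\Delta_jZ)(\omega_2)|$ for some recombinations
$\omega_1,\omega_2$. The second factors are values of $\Delta_jZ$ at
recombinations by definition. In the first factors, $\delta_i$ acts on
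$(\Delta_jZ)(\omega)$, where $\omega=(Y,Y')$ is $\eta_j$ or $(X,X')$, so that
$Y_j=X_j$. There are two cases.
\begin{itemize}
\item If $Y_i$ is $X_i'$, then $i\ne j$ and $(\Delta_jZ)(\omega)$ does not
involve $X_i$. The result is zero.
\item If $Y_i$ is $X_i$, the result is $(\Delta_{ij}Z)(\omega_1)$, where
$\omega_1$ is $\omega$ with $(X_i,X_i'')$ as its $i$-th pair. This includes the
case $i=j$, in which the two terms containing $X_j'$ cancel.
\end{itemize}
This proves the claim, and hence $\E[V_{ij}V_{ik}]\le4\Gamma_{ijk}$.

We apply~\eqref{eq:ES} to $T_n^\pm$ as a function of $X$, with $X'$ frozen and
$X''$ as the independent copy, and then average over $X'$. This gives
\[\|\bar T_n^\pm\|_2^2\le\frac12\sum_i\E\big[(\delta_iT_n^\pm)^2\big]
\le\sum_i\E\Big[V_{ii}^2+\Big(\sum_{j\ne i}V_{ij}\Big)^2\Big]\le4\Gamma.\]
Adding the two signs yields the second inequality in~\eqref{eq:plan}.

\step3 Localization.\\
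For a site $z=(x,t)$, set $L_z:=(\lfloor\rho_z\rfloor+1)\one_{X_z\ne X'_z}$.
Since $Q(x)+B_\rho\subset Q_{2\ell+1}(x)$ for $\rho<\ell$, we have for all
$\ell\ge1$,
\begin{equation}\label{eq:L}
\p[L_z=\ell]=\pi(z,\ell),\qquad
\chi_{\ell,z}=1\ \text{ almost surely on }\{L_z\le\ell\}.
\end{equation}
Both properties are inherited by every recombination.

Fix sites $i,j,k$ and recombinations $\omega_1,\dots,\omega_4$, and let $P$ be
the product of four differences in~\eqref{eq:Gamma}. Let $J:=\{i,j,k\}$ and
$r:=|J|$. For $z\in J$, let $M_z$ be the maximum of $L_z(\omega)$ as $\omega$
runs over the eight recombinations
\[\omega_1,\quad\tau_i\omega_1,\quad\tau_j\omega_1,\quad\omega_2,\quad
\omega_3,\quad\tau_i\omega_3,\quad\tau_k\omega_3,\quad\omega_4.\]
A maximum equals one of its arguments, so $\p[M_z=\ell]\le8\pi(z,\ell)$ for
$\ell\ge1$.

Given positive integers $\boldsymbol\ell=(\ell_z)_{z\in J}$, let
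$E_{\boldsymbol\ell}$ be the event that $M_z=\ell_z$ for all $z\in J$. Its
probability is at most the smallest of the numbers $\p[M_z=\ell_z]$, hence at
most their geometric mean. If the radii are local, each $M_z$ is a function of
$(X_z,X_z',X_z'')$, and by independence the probability is the product of these
numbers. Thus
\begin{equation}\label{eq:prob}
\p[E_{\boldsymbol\ell}]\le8^3\prod_{z\in J}\pi(z,\ell_z)^{\alpha},
\end{equation}
with $\alpha=\frac1r$ in general and $\alpha=1$ for local radii.

If $M_z=0$ for some $z\in J$, then the two entries at site $z$ coincide in each
of $\omega_1,\dots,\omega_4$. Since $P$ contains a difference at $z$, it
vanishes. The events $E_{\boldsymbol\ell}$ therefore cover $\{P\ne0\}$. On
$E_{\boldsymbol\ell}$, we have almost surely
\[P=(\partial_{\ell_i,i}\partial_{\ell_j,j}Z)(\omega_1)\,
(\partial_{\ell_j,j}Z)(\omega_2)\,
(\partial_{\ell_i,i}\partial_{\ell_k,k}Z)(\omega_3)\,
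(\partial_{\ell_k,k}Z)(\omega_4).\]
Indeed, each indicator in these derivatives is some $\chi_{\ell_z,z}$ evaluated
at one of the eight recombinations, and so equals $1$ by~\eqref{eq:L}. We now use
H\"older's inequality with $\lambda+\frac4q=1$, the bound~\eqref{eq:prob}, and
the fact that recombinations have the law of $(X,X')$. The resulting bound on
$\E[|P|]$ does not depend on $\omega_1,\dots,\omega_4$, whence
\[\Gamma_{ijk}\le8^3\sum_{\boldsymbol\ell}
\Big(\prod_{z\in J}\pi(z,\ell_z)\Big)^{\alpha\lambda}
\|\partial_{\ell_i,i}\partial_{\ell_j,j}Z\|_q\|\partial_{\ell_j,j}Z\|_q
\|\partial_{\ell_i,i}\partial_{\ell_k,k}Z\|_q\|\partial_{\ell_k,k}Z\|_q.\]
The triples in $\Gamma$ fall into three classes: $i=j=k$, then $i\ne j=k$, and
finally $i,j,k$ distinct. Summing over each class, and then optimizing in
$\lambda$ separately for each, gives $8^3S_1$, $8^3S_2$ and $8^3S_3$,
respectively. This is the last inequality in~\eqref{eq:plan}. The case $\alpha=1$
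gives the assertion on local radii.
\end{proof}

\section{Application to stationary fields}\label{sec:appl}

It remains to compare Theorem~\ref{th:main} with~\cite[Theorem~2.4]{DG}. There,
$X_{(x,t)}$ is the restriction of a completely independent field to a cell
$E_{x,t}$, and the hypotheses are as follows.
\begin{enumerate}[(a)]
\item For each site $i=(x,t)$ and each $B\subset I$, there is a radius
$\rho_i^B(X,X')$ such that $A(X^{B\cup\{i\}})$ and $A(X^B)$ almost surely agree
outside $Q(x)+B_{\rho_i^B}$. The uniform radius is
$\tilde\rho_i:=\sup_B\rho_i^B$, which is implicitly a finite random variable.
\item The construction is stationary, so that the radii can be chosen with
weights
\[\tilde\pi(t,\ell):=\p\big[\ell-1\le\tilde\rho_{(x,t)}<\ell,\
X_{(x,t)}\ne X'_{(x,t)}\big]\]
that do not depend on $x$ (see Remark~\ref{rem:stat}).
\end{enumerate}
Let $\tilde S_1,\tilde S_2,\tilde S_3$ be defined as $S_1,S_2,S_3$, with
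$\tilde\pi(t,\ell)$ in place of $\pi((x,t),\ell)$ and with coinciding sites
allowed in the sums. Set
\[\Sigma:=\sigma^{-2}\big(\tilde S_1^{1/2}+\tilde S_2^{1/2}+\tilde S_3^{1/2}\big).\]
Parts (i) and (ii) of that theorem assert that, for a constant $C$,
\[\dW(W,\Nc)\le C(\Sigma+G_0),\qquad\dK(W,\Nc)\le C(\Sigma+G_0+G_1).\]
Here $G_0$ and $G_1$ are nonnegative terms built from the moments of
$\partial_{\ell,i}Z$ of order $\frac3{1-\lambda}$ and $\frac6{1-\lambda}$,
respectively. Its last part concerns local radii. It identifies $\tilde\rho_i$
with $\rho_i$, raises the exponents $\frac\lambda2$ and $\frac\lambda3$ to
$\lambda$, and replaces $G_1$ by another nonnegative term $G_2$. All of these
assertions are contained in the following result.

\begin{cor}
Under \emph{(a)} and \emph{(b)}, for every $Z=Z(A)$ with
$0<\sigma^2:=\Var[Z]<\infty$, the variable $W:=\sigma^{-1}(Z-\E[Z])$ satisfies
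\[\dW(W,\Nc)\vee\dK(W,\Nc)\le128\,\Sigma.\]
If each site has a local action radius $\rho_i$, then one may take
$\tilde\rho_i=\rho_i$, and the bound holds with the exponents $\frac\lambda2$ and
$\frac\lambda3$ replaced by $\lambda$.
\end{cor}

\begin{proof}
Since $\tilde\rho_i\ge\rho_i^\varnothing$, the uniform radius is itself an action
radius. Theorem~\ref{th:main} applies to it, with
$\pi((x,t),\ell)=\tilde\pi(t,\ell)$ by~(b). We conclude using
$S_r\le\tilde S_r$ and the subadditivity of the square root.

Now let $\rho_i$ be local. If $i\notin B$, swapping at all sites of $B$ preserves
both $\rho_i$ and the law of $(X,X')$, so $\rho_i^B:=\rho_i$ is admissible
in~(a). If $i\in B$, any radius is admissible. We may thus take
$\tilde\rho_i=\rho_i$, and the last assertion of Theorem~\ref{th:main} applies.
\end{proof}

\begin{rem}\label{rem:stat}
We have stated (b) in the form in which the proof in~\cite{DG} uses stationarity.
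It holds when the law of $X$ is invariant under $\Z^d$-shifts and $A$ commutes
with them, since one can then translate the radii from the sites $(0,t)$.

The hypothesis is worded in~\cite{DG} as an equality in law of
$A(X(\cdot+y,\cdot))$ and $A(X)(\cdot+y)$, with weights computed at $x=0$. That
wording has to be read in the above sense, since equality in law alone would not
suffice. To see this, take $l=0$, let $X$ consist of independent uniform signs,
and set $A:=X_{\kappa(x)}$ on $Q(x)$, where $\kappa$ transposes two distant
nonzero sites $a$ and $b$. Equality in law holds, and the weights at the origin
can be taken to vanish for $\ell\ge2$. All discrete derivatives of $Z=A(a)=X_b$
at scale $1$ vanish too, yet $Z$ is not Gaussian. Theorem~\ref{th:main} is not
affected by this point, as it assumes no stationarity.
\end{rem}

\end{document}
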